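\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\title{\bf Wavefunction of a Black Hole and the Uniqueness of the
Hartle-Hawking Saddle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barvinsky, Frolov and Zelnikov \cite{BFZ} defined the quantum state of a black
hole by a no-boundary path integral, and found that near one half of the
Schwarzschild instanton this state is the Hartle-Hawking vacuum. In the present
paper this saddle is shown to be the only admissible one. We consider all real
asymptotically flat vacuum saddles at which the wavefunction is stationary (real
tunnelling geometries), in spacetime dimensions from four to eight. The topology
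is arbitrary and no Killing field is assumed. It is proved that every non-flat
saddle of this kind has a negative mode, and that it has at least two unless it is
the Schwarzschild half-instanton. It is also proved that at any other non-flat
saddle the linearized boundary value problem is obstructed, so that the
wavefunction has no Gaussian form there. Spherical symmetry, staticity and the
Hawking temperature thus follow either from Coleman's condition of a single
negative mode or from the existence of the Gaussian approximation. For a negative
cosmological constant, a real tunnelling geometry without negative modes is shown
to be static.
\end{abstract}

\section{Introduction}

The Euclidean description of a black hole rests on one solution of the Einstein
equations, the Schwarzschild instanton with imaginary time of period
$\beta=8\pi M$ \cite{GH}. Barvinsky, Frolov and Zelnikov \cite{BFZ} used it to
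construct a pure quantum state. They applied the no-boundary prescription
\cite{HH83} to a spatial slice with two asymptotically flat ends, and expanded the
path integral about the half of the instanton bounded by the Einstein-Rosen
bridge. The result is a Gaussian functional of the boundary perturbations
$\varphi$,
\begin{equation}
\Psi\simeq P\,\exp\left(-2\pi M^2-I_2[\varphi]\right), \label{gauss}
\end{equation}
which they identified with the Hartle-Hawking vacuum \cite{HH76}. Its restriction
to one side of the bridge is the thermal density matrix from which they computed
the entropy. This construction of the vacuum has since been extended to other
Killing horizons and made rigorous for free scalar fields
\cite{Jacobson,Sanders,Gerard}. In all these works the background and its Killing
field are given in advance. In \cite{BFZ} the background is selected by taking a
conformally flat bridge of topology $\mathbb R\times S^2$ and filling it with the
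known static solution.

The path integral itself imposes no Killing symmetry. At a real saddle the
semiclassical wavefunction is stationary when the extrinsic curvature of the
boundary vanishes \cite{Carlip}. Such saddles are the real tunnelling geometries
of Gibbons and Hartle \cite{GibbonsHartle}. Each of them continues to a real
Lorentzian spacetime and might support a semiclassical state of its own. They
cannot be excluded by a Euclidean no-hair theorem. The conjecture that the Kerr
family exhausts the non-flat asymptotically flat instantons \cite{Lapedes} is
false \cite{ChenTeo,LiSun}, and the known uniqueness theorems assume a circle
action or a Hermitian structure (see \cite{AADNS,Li}).

Saddles can also be distinguished by their negative modes. The Schwarzschild
instanton has one, found by Gross, Perry and Yaffe \cite{GPY}, and it describes
the nucleation of a black hole in hot flat space. By Coleman's criterion
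\cite{Coleman} a saddle with more than one negative mode does not describe such a
decay. Negative modes are known to exist for non-K\"ahler Hermitian instantons
\cite{BO}. Recently Ozuch \cite{Ozuch} proved their existence for all
asymptotically locally flat instantons with a bounded Killing field that are not
locally hyperk\"ahler, and obtained a similar result in higher dimensions. These
theorems build the mode from the Killing field or the complex structure, and they
do not single out the Schwarzschild metric.

Two questions therefore remain. 1) Can another real tunnelling geometry have just
one negative mode? 2) Can the wavefunction of a black hole have the Gaussian form
(\ref{gauss}) near another stationary point?

In this paper both questions are answered in the negative. The argument consists
of i) a reduction of the count of negative modes to the gauge invariant second
variation of the action, ii) the construction of two perturbations by displacing
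the boundary along harmonic functions, and iii) the evaluation of the action on
these perturbations in terms of the ADM mass and the static vacuum equations.

Its ingredients have antecedents. The passage from the translation mode of a
bounce to a negative mode is due to Callan and Coleman \cite{CC}. For periodic
instantons in flat space, the number of negative modes is known to be governed by
the sign of $dE/d\beta$ \cite{KT}, and for static black holes a negative mode is
associated with negative specific heat \cite{Reall}. A theorem excluding
nonspherical scalar bounces with a single negative mode was given in \cite{CDX}.
In vacuum gravity scale invariance makes $E$ proportional to $\beta$, which
suggests that a time-dependent instanton should always have two negative modes.
The proof below establishes this without using a time foliation or a reduced
model.

\section{Real Tunnelling Geometries of a Black Hole}

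By a real tunnelling geometry we mean a smooth, connected, complete Riemannian
manifold $(X,g)$ of dimension $n+1$, with boundary $\Sigma$, such that
\begin{equation}
R_{\mu\nu}=\Lambda g_{\mu\nu}\quad\hbox{in }X,\qquad
K_{ij}=0\quad\hbox{on }\Sigma .
\end{equation}
The topology of $X$ is arbitrary, and $\Sigma$ may be disconnected. We write
$\gamma_{ij}$, $D_i$ and $\cR_{ij}$ for the metric, covariant derivative and Ricci
tensor of $\Sigma$. Two copies of $X$ joined along $\Sigma$ form a smooth Einstein
manifold $\hat X$ (Appendix C), which is a saddle for the norm of the
wavefunction. Tensors on $\hat X$ invariant under the exchange of the two copies
will be called even.

Our main case is $\Lambda=0$, $3\le n\le7$, with the asymptotic conditions of a
thermal state. Outside a compact set, $\hat X$ has coordinates $x\in\mathbb R^n$,
$r=|x|>r_0$, and $\tau$ of period $\beta$. The exchange acts as $\tau\to-\tau$,
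the half $X$ is $0\le\tau\le\beta/2$, and
\begin{equation}
g=d\tau^2+dx^2+O(r^{-q}),\qquad \frac{n-2}{2}<q<n-2 . \label{AF}
\end{equation}
Each coordinate derivative of the remainder decays faster by one power of
$r$.\footnote{This is the fall-off used in \cite{Ozuch} in higher dimensions. The
upper bound on $q$ is no restriction, since $q$ can be decreased.}
Thus $\Sigma$ has two asymptotically flat ends, $\Sigma_-$ at $\tau=0$ and
$\Sigma_+$ at $\tau=\beta/2$, with ADM masses $M_\pm$. By the reflection symmetry
$g_{\tau i}=0$ on both of them. The case $\Lambda<0$ is described in Section 6.

The basic example is the Schwarzschild instanton
\begin{equation}
ds^2=V d\tau^2+\frac{dr^2}{V}+r^2d\Omega_{n-1}^2,\qquad
V=1-\frac{2M}{r^{n-2}},\qquad
\beta=\frac{4\pi(2M)^{1/(n-2)}}{n-2}, \label{schw}
\end{equation}
restricted to $0\le\tau\le\beta/2$. We call it the half-instanton. Its boundary is
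the Einstein-Rosen bridge.

Gravitational fluctuations are governed by the Lichnerowicz operator and its
quadratic form,
\begin{align}
(\Delta_Lh)_{\mu\nu}&=-\nabla^2h_{\mu\nu}-2R_{\mu\alpha\nu\sigma}h^{\alpha\sigma},\\
Q(h,k)&=\int_{\hat X}\left(\nabla_\alpha h_{\mu\nu}\nabla^\alpha k^{\mu\nu}
-2R_{\mu\alpha\nu\sigma}h^{\alpha\sigma}k^{\mu\nu}\right).
\end{align}
Let $\nu$ be the largest dimension of a space of smooth, compactly supported, even
tensors on which $Q$ is negative definite. By the min-max principle $\nu$ is the
number of even negative modes of $\Delta_L$. These modes are transverse and
traceless, so they are neither gauge nor conformal modes.\footnote{The trace and
the divergence of an eigentensor solve eigenvalue equations for
$-\nabla^2-2\Lambda$ and $-\nabla^2-\Lambda$ with the same eigenvalue, and these
operators are non-negative for $\Lambda\le0$. The negative spectrum is discrete,
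for $\Lambda=0$ because the curvature decays and for $\Lambda<0$ by \cite{Lee}.}
The total number of negative modes is at least $\nu$.

We shall work in the Hilbert space $\cH$ of even symmetric tensors with
\begin{equation}
\|h\|_{\cH}^2=\int_{\hat X}\left(|\nabla h|^2+\rho^{-2}|h|^2\right)<\infty .
\end{equation}
Here $\rho$ is a positive even function equal to $r$ at large distances if
$\Lambda=0$, and $\rho=1$ if $\Lambda<0$. Let $\chi_R$ be even cut-off functions,
equal to one on compact sets that exhaust $\hat X$, with
$|\nabla\chi_R|\le C/\rho$. Then $\chi_Rh\to h$ in $\cH$, and smooth compactly
supported tensors are dense. The curvature is bounded by $C\rho^{-2}$, so $Q$ is
continuous on $\cH$.

Near $\Sigma$ we use Gaussian coordinates, $g=dt^2+\gamma_{ij}(t)\,dy^idy^j$, with
$t$ increasing out of $X$ and $t=0$ on $\Sigma$. A tensor $h$ on $X$ will be
called {\em regular} if it is smooth up to the boundary and $h_{ti}=0$ on
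$\Sigma$. Its even extension to $\hat X$ is then continuous and locally Lipschitz,
and we denote it by the same letter.

The functional $I_2$ in (\ref{gauss}) is the quadratic action of the solution of a
boundary value problem. In the York gauge \cite{York} adopted in \cite{BFZ}, one
seeks a regular $h\in\cH$ such that
\begin{equation}
\delta(R_{\mu\nu}-\Lambda g_{\mu\nu})=0\ \hbox{ in }X,\qquad
\gamma^{ij}\delta K_{ij}=0,\quad
h_{ij}-\frac1n\gamma_{ij}h^l{}_l=\varphi_{ij}\ \hbox{ on }\Sigma . \label{bvp}
\end{equation}
The traceless tensor $\varphi_{ij}$ is the perturbation of the conformal geometry,
which is the argument of the wavefunction.

We can now state the results for $\Lambda=0$.

\medskip\noindent
{\bf (A)} {\em Every non-flat real tunnelling geometry satisfying (\ref{AF}) has
$\nu\ge1$. It has $\nu\ge2$ unless it is the half-instanton (\ref{schw}).}

\medskip\noindent
{\bf (B)} {\em If it is neither flat nor the half-instanton, there is a non-zero
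transverse traceless tensor $S_{ij}$ on $\Sigma$ such that the problem (\ref{bvp})
has no solution for compactly supported $\varphi_{ij}$ with
$\int_\Sigma S^{ij}\varphi_{ij}\ne0$. Moreover, (\ref{bvp}) has a solution with
$\varphi_{ij}=0$ and $\delta K_{ij}=-S_{ij}$.}

\section{Quadratic Action and the Conformal Mode}

In this section and the next $\Lambda\le0$. We introduce the notation
\begin{equation}
b_\mu[h]=\nabla^\nu h_{\mu\nu}-\tfrac12\nabla_\mu\tr h,\qquad
(\phi,\psi)=\int_{\hat X}\left(\nabla\phi\cdot\nabla\psi-2\Lambda\phi\psi\right).
\end{equation}
The linearized Einstein operator is
\begin{equation}
({\cal E}h)_{\mu\nu}\equiv2\,\delta(R_{\mu\nu}-\Lambda g_{\mu\nu})
=(\Delta_Lh)_{\mu\nu}+\nabla_\mu b_\nu[h]+\nabla_\nu b_\mu[h],
\end{equation}
and the second variation of the Euclidean action on $\hat X$ is $B(h,h)/32\pi$,
where
\begin{equation}
B(h,k)=Q(h,k)-\tfrac12(\tr h,\tr k)-2\int_{\hat X}b[h]\cdot b[k]. \label{B}
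\end{equation}
This form is symmetric and continuous on $\cH$.

Let $h$ and $k$ be regular, and let $k$ have compact support. Put
$\bar k=k-\frac12g\tr k$, and denote by a dot the derivative with respect to $t$
at $t=0$. We integrate (\ref{B}) by parts in each copy of $X$, using
$\tr\Delta_Lh=(-\nabla^2-2\Lambda)\tr h$. This gives
\begin{equation}
\tfrac12B(h,k)=\int_X{\cal E}h\cdot\bar k+\int_\Sigma\left(
\nabla_th\cdot k-\tfrac12\,\partial_t(\tr h)\tr k-2b^\mu[h]\,\bar k_{t\mu}\right).
\label{green0}
\end{equation}
Since $K_{ij}=0$ and $h_{ti}=k_{ti}=0$ on $\Sigma$, we have there
\[
b_t[h]=\tfrac12(\dot h_{tt}-\dot h^i{}_i),\qquad
\bar k_{tt}=\tfrac12(k_{tt}-k^i{}_i),\qquad \bar k_{ti}=0 .
\]
The integrand of the surface term is therefore
\[
\dot h_{ij}k^{ij}+\dot h_{tt}k_{tt}
-\tfrac12(\dot h_{tt}+\dot h^i{}_i)(k_{tt}+k^j{}_j)
-\tfrac12(\dot h_{tt}-\dot h^i{}_i)(k_{tt}-k^j{}_j),
\]
and the $tt$ components cancel. Thus, if ${\cal E}h=0$ in $X$,
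\begin{equation}
B(h,k)=2\int_\Sigma\left(\dot h_{ij}-\gamma_{ij}\dot h^l{}_l\right)k^{ij}.
\label{green}
\end{equation}

A negative value of $B$ does not by itself indicate a negative mode, because of
the conformal factor \cite{GHP}. Indeed, (\ref{B}) gives
\begin{align}
B(h,\phi g)&=-\frac{n-1}{2}\left[(\tr h,\phi)-2\int_{\hat X}b[h]\cdot\nabla\phi\right],
\label{hconf}\\
B(\phi g,\phi g)&=-(n-1)\int_{\hat X}\left[\,n|\nabla\phi|^2-(n+1)\Lambda\phi^2\right].
\label{conf}
\end{align}
We remove these directions by passing to the subspace
\begin{equation}
\cC=\{h\in\cH:\ B(h,\phi g)=0\ \hbox{ for all }\ \phi g\in\cH\}.
\end{equation}
The expression (\ref{conf}) is bounded above by $-c\,\|\phi g\|_{\cH}^2$ with
$c>0$. This is evident for $\Lambda<0$, and for $\Lambda=0$ it is the Hardy
inequality, valid since $n\ge3$. By the Riesz representation theorem, every
$k\in\cH$ can therefore be brought into $\cC$ by adding a tensor $\phi g\in\cH$.

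On $\cC$ the form $B$ does detect negative modes. It is shown in Appendix A that
\begin{equation}
B\ \hbox{is negative definite on a $d$-dimensional subspace of }\cC
\quad\Longrightarrow\quad\nu\ge d . \label{rule}
\end{equation}

\section{Displacements of the Bridge}

Let $Z$ be a smooth vector field on $X$, and let $\lambda$ be a constant, equal to
zero unless $\Lambda=0$. The tensor
\begin{equation}
h=\cL_Zg-2\lambda g \label{h}
\end{equation}
solves ${\cal E}h=0$ in $X$, since it is generated by a diffeomorphism and a
change of scale. On the boundary write $Z=f\,\partial_t+Y$, with $Y$ tangent to
$\Sigma$. If $f\ne0$, the field $Z$ displaces the boundary, and its even extension
to $\hat X$ is discontinuous. For this reason the even extension of $h$ need not
be a pure gauge, even when $\lambda=0$.

The Gauss equation and the equation for the normal derivative of $K_{ij}$ give
\begin{equation}
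\dot\gamma_{ij}=0,\qquad \ddot\gamma_{ij}=2(\cR_{ij}-\Lambda\gamma_{ij}),\qquad
\cR=(n-1)\Lambda . \label{gausseq}
\end{equation}
In Gaussian coordinates
$h_{ij}=Z^t\partial_t\gamma_{ij}+(\cL_{Z^l\partial_l}\gamma)_{ij}-2\lambda\gamma_{ij}$,
so that on $\Sigma$
\begin{align}
h_{ti}&=D_if+\dot Z_i,\qquad h_{ij}=D_iY_j+D_jY_i-2\lambda\gamma_{ij}, \label{data}\\
\dot h_{ij}&=2f(\cR_{ij}-\Lambda\gamma_{ij})+D_i\dot Z_j+D_j\dot Z_i .
\end{align}
Eliminating $\dot Z_i$, we find
\begin{equation}
\dot h_{ij}=-2S_{ij}[f]+D_ih_{tj}+D_jh_{ti},\qquad
S_{ij}[f]\equiv D_iD_jf-f(\cR_{ij}-\Lambda\gamma_{ij}). \label{S}
\end{equation}
The equation $S_{ij}[f]=0$ is the static vacuum equation for the lapse $f$,
familiar from the work of Fischer and Marsden \cite{FM}. By (\ref{gausseq}) and
the contracted Bianchi identity,
\begin{equation}
S^i{}_i[f]=D^2f+\Lambda f,\qquad D^jS_{ij}[f]=D_i(D^2f+\Lambda f).
\end{equation}

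We now require that
\begin{equation}
D^2f+\Lambda f=0,\qquad \dot Z_i=-D_if . \label{jacobi}
\end{equation}
The first condition makes $S_{ij}[f]$ transverse and traceless, and the second
makes $h$ regular. Then $\delta K_{ij}=\frac12\dot h_{ij}=-S_{ij}[f]$, so the York
gauge is preserved. Suppose also that $h\in\cH$. Applying (\ref{green}) to
$\chi_Rk$, we obtain for every regular $k\in\cH$
\begin{equation}
B(h,k)=-4\lim_{R\to\infty}\int_\Sigma\chi_R\,S^{ij}[f]\,k_{ij}. \label{key}
\end{equation}
The right-hand side vanishes for $k=\phi g$ with smooth compactly supported
$\phi$. By density, $h$ belongs to $\cC$.

Let now $\Lambda=0$. For any constants $f_\pm$ there is a harmonic function on
$\Sigma$ with $f=f_\pm+O(r^{-q})$ in the ends $\Sigma_\pm$, each derivative
gaining a power of $r$ \cite{Bartnik}. The displacement $f$ increases the
asymptotic width $\beta/2$ of $X$ by $f_++f_-$. To keep the temperature fixed, we
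compensate by the change of scale
\begin{equation}
\lambda=\frac{2(f_++f_-)}{\beta}. \label{lambda}
\end{equation}
In Appendix B we construct a field $Z$ that satisfies (\ref{jacobi}) and for which
\begin{equation}
Y=\lambda\chi\,x^i\partial_i,\qquad h=O(r^{-q}),\qquad\nabla h=O(r^{-q-1}),
\label{decay}
\end{equation}
where $\chi(r)$ equals one at large $r$ and vanishes away from the ends. Since
$2q>n-2$, the tensor $h$ belongs to $\cH$.

Two choices of $f$ will be needed. The first is $f_1=1$, for which
$\lambda=4/\beta$. The corresponding tensor $h_1$ changes the scale of the
solution at fixed temperature. The second is a harmonic function $f_2$ with
$f_\pm=\pm1$, taken to be zero on any compact components of $\Sigma$. For it
$\lambda=0$ and $Y=0$, and the corresponding tensor $h_2$ is a translation in
Euclidean time. By (\ref{data}) its tangential components vanish on the boundary,
\begin{equation}
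(h_2)_{ij}\big|_\Sigma=0 . \label{h2}
\end{equation}

\section{Uniqueness of the Hartle-Hawking Saddle}

Throughout this section $X$ is non-flat and satisfies (\ref{AF}). The boundary is
scalar flat by (\ref{gausseq}), so we can use the positive mass theorem
\cite{SY}. It states that on a complete asymptotically flat manifold of dimension
$3\le n\le7$ and non-negative scalar curvature each end has non-negative mass, and
that the mass vanishes only for Euclidean space. A Euclidean component of $\Sigma$
would make $X$ flat (Appendix C). Hence $M_\pm>0$. We shall also use the
expression for the mass in terms of the Ricci tensor \cite{MT}, which for $\cR=0$
reads
\begin{equation}
\lim_{r\to\infty}\oint_{S_r\subset\Sigma_\pm}\cR_{ij}\,x^i\,dS^j
=-(n-1)(n-2)\,\omega\,M_\pm , \label{mass}
\end{equation}
with $\omega$ the area of the unit sphere $S^{n-1}$.

Consider first $h_1$. Here $S_{ij}[f_1]=-\cR_{ij}$, which is traceless and
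divergence free. Equations (\ref{key}), (\ref{data}) and (\ref{mass}) give
\begin{equation}
B(h_1,h_1)=8\int_\Sigma D^i(\cR_{ij}Y^j)
=-\frac{32(n-1)(n-2)\,\omega}{\beta}\,(M_++M_-)<0 . \label{first}
\end{equation}
Since $h_1\in\cC$, it follows from (\ref{rule}) that $\nu\ge1$.

The sign and the coefficient can be checked on the four-dimensional
half-instanton. There (\ref{first}) gives $B=-64$, while $h_1$ changes the mass by
$\delta M=-\lambda M=-1/2\pi$. The second variation of the action is then
$B/32\pi=-8\pi(\delta M)^2$, which agrees with that of the thermodynamic
expression $\beta M-4\pi M^2$. This negative direction is the variation of the
mass, which is held fixed as an external parameter in \cite{BFZ}.

Consider next $h_2$, and put $S_{ij}=S_{ij}[f_2]$. By (\ref{key}) and (\ref{h2}),
\begin{equation}
B(h_1,h_2)=B(h_2,h_2)=0 . \label{null}
\end{equation}
There are two possibilities, according to whether $S_{ij}$ vanishes.

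Suppose that $S_{ij}\equiv0$. If the two ends lay in different components of
$\Sigma$, then $f_2$ would equal $\pm1$ on these components. They would be Ricci
flat, which contradicts (\ref{mass}) and $M_\pm>0$. So both ends lie in one
component $\Sigma_0$, and $f_2$ changes sign on it. Its zero set is compact. The
gradient of $f_2$ does not vanish on this set, because along any geodesic
$S_{ij}=0$ is a linear homogeneous second order equation for $f_2$. By the maximum
principle each of the regions $f_2>0$ and $f_2<0$ in $\Sigma_0$ is connected and
contains one end. Each is therefore an asymptotically flat static vacuum, with
lapse $|f_2|$ tending to one at infinity and vanishing on a compact non-degenerate
horizon. The static uniqueness theorem \cite{BM,GIS} states that such a region is
the exterior of a Schwarzschild black hole.\footnote{The horizon is not assumed to
be connected. In harmonic coordinates the static equations improve the fall-off
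(\ref{AF}) to the Schwarzschildian one used in \cite{BM,GIS}.}
Thus $\Sigma_0$ consists of two Schwarzschild exteriors joined along their
horizon. As shown in Appendix C, this implies that $X$ is the half-instanton
(\ref{schw}).

Suppose now that $S_{ij}\not\equiv0$. Choose a smooth compactly supported even
tensor $k$ whose tangential part on $\Sigma$ is $S_{ij}$ times a non-negative
cut-off function, so that $\int_\Sigma S^{ij}k_{ij}>0$. By (\ref{key}),
$B(h_2,k)<0$. Add to $k$ a conformal tensor to bring it into $\cC$, and then a
multiple of $h_1$ to make $B(h_1,k)=0$. Neither step changes $B(h_2,k)$, the first
because $h_2\in\cC$ and the second because of (\ref{null}). For small $s>0$ we
then have
\begin{equation}
B(h_2+sk,h_2+sk)=2s\,B(h_2,k)+s^2B(k,k)<0,\qquad B(h_1,h_2+sk)=0 . \label{second}
\end{equation}
Together with (\ref{first}), this shows that $h_1$ and $h_2+sk$ span a
two-dimensional subspace of $\cC$ on which $B$ is negative definite. Hence
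$\nu\ge2$, and (A) is proved.

The same tensor $S_{ij}$ is the obstruction in (B). Let $h$ be a solution of
(\ref{bvp}) with compactly supported $\varphi_{ij}$. We evaluate $B(h,h_2)$ in two
ways. Equation (\ref{green}) applied to $h$ and $\chi_Rh_2$ gives zero, by
(\ref{h2}). On the other hand, $B$ is symmetric and $S_{ij}$ is traceless, so
(\ref{key}) gives
\begin{equation}
0=B(h_2,h)=-4\int_\Sigma S^{ij}\varphi_{ij}. \label{obstruction}
\end{equation}
Data that violate this condition admit no solution. Finally, $h_2$ itself solves
(\ref{bvp}) with $\varphi_{ij}=0$ and $\delta K_{ij}=-S_{ij}$. This proves (B).

Since $S_{ij}$ is transverse and traceless, (\ref{obstruction}) is a condition on
the physical graviton variables. The Gaussian (\ref{gauss}) is built from a
classical solution for every small boundary perturbation, and at such a saddle
there is a physical direction for which no solution exists. Thus the expansion
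that yields the Hartle-Hawking vacuum in \cite{BFZ} cannot be carried out about
any non-flat real tunnelling geometry other than the half-instanton.

\section{Negative Cosmological Constant}

The scaling mode $h_1$ has no analogue for $\Lambda<0$, but the time translation
mode does. Let $\Lambda=-n$, with any $n\ge3$. We assume that outside a compact
set $\hat X$ has the Fefferman-Graham form \cite{FG}
\begin{equation}
g=\frac{dz^2+\bar g_z}{z^2},\qquad 0<z<z_0, \label{FGform}
\end{equation}
where $\bar g_z$ are metrics on the product of the $\tau$-circle with a closed
manifold, and the exchange again acts as $\tau\to-\tau$. We assume that the usual
expansion of $\bar g_z$ in $z$ holds and can be differentiated, and that the
boundary metric $\bar g_0$ is independent of $\tau$. The terms of lower order than
$z^n$ are determined locally by $\bar g_0$, so they are independent of $\tau$ as
well. Consequently $\cL_{\partial_\tau}g$ and all its covariant derivatives have
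norm $O(z^n)$, and they are square integrable on $\hat X$ and on $\Sigma$. The
curvature and its derivatives are bounded, and $\Sigma$ has a collar of uniform
width.

Let $\xi$ be $\partial_\tau$ multiplied by a function of $z$ that equals one near
$z=0$ and vanishes near $z_0$. By the reflection symmetry $\xi=f_0\,\partial_t$ on
$\Sigma$, where $f_0=\pm|\partial_\tau|$ far out in $\Sigma_\pm$. Put
$m_i=(\cL_\xi g)_{ti}$ on $\Sigma$. Equation (\ref{S}) applied to $\xi$ shows that
$S_{ij}[f_0]$ is $O(z^n)$ together with its derivatives, and so is its trace
$D^2f_0-nf_0$. The operator $-D^2+n$ is strictly positive. Hence
\begin{equation}
(-D^2+n)\,w=D^2f_0-nf_0
\end{equation}
has a square integrable solution, and by elliptic regularity all derivatives of
$w$ are square integrable. Take
\begin{equation}
f=f_0+w,\qquad
Z=\xi+\eta(t)\left[\,w\,\partial_t-t\,(D^iw+m^i)\,\partial_i\right],
\end{equation}
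where $\eta$ is a cut-off in the collar, equal to one near $t=0$. Then both
conditions (\ref{jacobi}) hold and $Y=0$. The tensor $h=\cL_Zg$ is square
integrable together with its gradient. By Section 4 it lies in $\cC$, and its
tangential components vanish on $\Sigma$, so that $B(h,h)=0$.

If $S_{ij}[f]\not\equiv0$, the argument leading to (\ref{second}), with $h_1$
omitted, gives an element of $\cC$ on which $B$ is negative. The argument leading
to (\ref{obstruction}) is unchanged. We obtain the following result.

\medskip\noindent
{\bf (C)} {\em Let $X$ be a real tunnelling geometry with the asymptotics
(\ref{FGform}). Suppose that $\nu=0$, or that (\ref{bvp}) is solvable for all
smooth compactly supported data. Then $S_{ij}[f]=0$ for a function $f$ that
differs from $\pm|\partial_\tau|$ in the ends $\Sigma_\pm$ by a square integrable
term.}

\medskip\noindent
In other words, the Lorentzian spacetime that emerges from $\Sigma$ is static,
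with lapse $f$. If the two ends lie in one component of $\Sigma$, then $f$ changes
sign, and its zero set is the bifurcation surface of a Killing horizon.

\section{Conclusions}

The Hartle-Hawking vacuum was obtained in \cite{BFZ} by expanding the no-boundary
wavefunction about a prescribed static, spherically symmetric saddle. We have
shown that, among the real asymptotically flat stationary points, these properties
need not be prescribed. A non-flat stationary point that has at most one negative
mode, or about which the Gaussian expansion exists, is the Schwarzschild
half-instanton. The topology of the bridge, the existence of a Killing horizon and
the relation $\beta=8\pi M$ in four dimensions all follow. At any other non-flat
stationary point a negative direction survives when the mass, or any other single
parameter, is frozen.

The same result can be read as a statement about the decay of hot flat space.
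Among all smooth vacuum instantons with a time reflection and the asymptotics
(\ref{AF}), only that of Gross, Perry and Yaffe can satisfy Coleman's criterion.
That it does have exactly one negative mode in four dimensions is their result
\cite{GPY}, which we have not rederived. Statement (A) also shows that in this
class linear stability implies flatness, with no assumption of a Killing field.

The limits of the argument should be stated. We have not proved that other real
tunnelling geometries do not exist, only that they fail the two tests above.
Complex saddles, and saddles with non-zero boundary momentum, are not covered. The
restriction $n\le7$ enters only through the positive mass and static uniqueness
theorems in the form quoted. Finally, the results do not remove the divergence of
the one-loop entropy found in \cite{BFZ}. They show that the density matrix in
which it arises cannot be changed by expanding about a different real black hole
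saddle of this class.

\appendix
\section{Gauge Fixing and the Number of Negative Modes}

Here we prove (\ref{rule}). For a smooth compactly supported even vector field $W$
one has ${\cal E}(\cL_Wg)=0$, and the surface term in (\ref{green0}) vanishes for
smooth even tensors. Hence $B(\cL_Wg,k)=0$ for all $k\in\cH$. By continuity this
remains true for even $W$ in the Sobolev space $H^2$. One also has
\begin{equation}
b[\cL_Wg]=-AW,\qquad A=-\nabla^2-\Lambda .
\end{equation}
The operator $A$ is self-adjoint and non-negative on square integrable vector
fields. Its domain is $H^2$, because the curvature and its derivatives are
bounded. It has no kernel, since an element of the kernel would be parallel and
$\hat X$ has infinite volume.

For $h\in\cC$ the field $b[h]$ is even and square integrable. For $\epsilon>0$ put
\begin{equation}
W_\epsilon=(A+\epsilon)^{-1}b[h],\qquad h_\epsilon=h+\cL_{W_\epsilon}g .
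\end{equation}
Then $h_\epsilon$ depends linearly on $h$, lies in $\cC$, and satisfies
$B(h_\epsilon,h_\epsilon)=B(h,h)$. By the spectral theorem,
\begin{equation}
b[h_\epsilon]=\epsilon(A+\epsilon)^{-1}b[h]\ \longrightarrow\ 0
\quad\hbox{in $L^2$ as }\epsilon\to0 .
\end{equation}
The condition $h_\epsilon\in\cC$, used in (\ref{hconf}) with
$\phi=\tr h_\epsilon$, gives
\[
(\phi,\phi)=2\int_{\hat X} b[h_\epsilon]\cdot\nabla\phi
\le2\,\|b[h_\epsilon]\|_{L^2}\,(\phi,\phi)^{1/2}.
\]
Thus $(\phi,\phi)\le4\|b[h_\epsilon]\|_{L^2}^2$, and by (\ref{B})
\begin{equation}
Q(h_\epsilon,h_\epsilon)\le B(h,h)+4\,\|b[h_\epsilon]\|_{L^2}^2 .
\end{equation}
On a finite-dimensional subspace of $\cC$ the last term tends to zero uniformly on
the unit sphere. If $B$ is negative definite on that subspace, then for small
$\epsilon$ we have $Q(h_\epsilon,h_\epsilon)<0$ for all its non-zero elements $h$.
In particular the map $h\mapsto h_\epsilon$ is injective there, and $Q$ is
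negative definite on its image. Approximating a basis of the image by smooth
compactly supported even tensors, we obtain (\ref{rule}).

\section{Displacement Field at Infinity}

In this appendix we construct the field $Z$ of Section 4. Let $u_\pm(x)$ be the
value of $f/\sqrt{g_{\tau\tau}}$ on $\Sigma_\pm$, and define in the asymptotic
region
\begin{equation}
Z'=\lambda x^i\partial_i+\zeta\,\partial_\tau,\qquad
\zeta=\frac{2\tau}{\beta}\,u_+(x)-\left(1-\frac{2\tau}{\beta}\right)u_-(x).
\end{equation}
The outward normal component of $Z'$ equals $f$ on both sheets. By (\ref{lambda}),
\[
\zeta=\lambda\tau-f_-+\psi,
\]
where $\psi$ is linear in $\tau$ with coefficients of order $r^{-q}$, whose
$x$-derivatives gain powers of $r$.

The field $\lambda x^i\partial_i+(\lambda\tau-f_-)\partial_\tau$ is a homothety of
the flat metric. Its contribution to $\cL_{Z'}g-2\lambda g$ therefore involves only
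the remainder in (\ref{AF}). It is $O(r^{-q})$, with first derivatives
$O(r^{-q-1})$. The same bounds hold for $\cL_{\psi\partial_\tau}g$, because
$\partial_\tau^2\psi=0$.

On the two sheets, where $g_{\tau i}=0$, the mixed components of
$\cL_{Z'}g-2\lambda g$ are
\begin{equation}
m_i^\pm=g_{\tau\tau}\,\partial_i\zeta+\zeta\,\partial_\tau g_{\tau i}=O(r^{-q-1}).
\end{equation}
Choose functions $\eta_\pm(\tau)$ that vanish on both sheets, with $\eta_\pm'=1$
on $\Sigma_\pm$ and $\eta_\pm'=0$ on $\Sigma_\mp$. Put
\begin{equation}
Z''=Z'-\sum_\pm\eta_\pm(\tau)\,\gamma_\pm^{ij}\,m_j^\pm\,\partial_i ,
\end{equation}
where $\gamma_\pm$ is the metric of $\Sigma_\pm$. The added field vanishes on
$\Sigma$ and cancels the mixed components there. It is $O(r^{-q-1})$ together with
all its derivatives. Hence $Z''$ satisfies (\ref{jacobi}) and the bounds
(\ref{decay}) in the asymptotic region.

To extend it inwards, let $Z^{\rm in}$ be a smooth field on $X$ that equals
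$f\partial_t-tD^if\,\partial_i$ near $\Sigma$, and set
\begin{equation}
Z=\chi Z''+(1-\chi)Z^{\rm in}.
\end{equation}
The normal derivative of $\chi(r)$ vanishes on $\Sigma$. The condition
$\dot Z_i=-D_if$, which holds for both fields, is therefore preserved. The normal
component of $Z$ is $f$ and its tangential component is $\lambda\chi x^i\partial_i$,
as required.

\section{Continuation from the Bridge}

In Gaussian coordinates the Einstein equations express $\partial_t^2\gamma_{ij}$
through $\gamma_{ij}$, its spatial derivatives and $\partial_t\gamma_{ij}$, and
they are invariant under $t\to-t$. Since $\dot\gamma_{ij}=0$, the Taylor series of
$\gamma_{ij}(t)$ is even in $t$ and is determined by $\gamma_{ij}(0)$. In
particular the double $\hat X$ is smooth. Einstein metrics are real analytic
\cite{DK}, and so is the totally geodesic hypersurface $\Sigma$. The series
therefore converges, and an open piece of $\Sigma$ determines the metric in its
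neighbourhood. If the piece is flat and $\Lambda=0$, then $\hat X$ is flat nearby,
and by analyticity it is flat everywhere.

Suppose that a component $\Sigma_0$ consists of two Schwarzschild exteriors joined
along their horizon. It is then diffeomorphic to $\mathbb R\times S^{n-1}$ and is
simply connected. Near a point of $\Sigma_0$ the manifold $\hat X$ is isometric to
the instanton (\ref{schw}), with $\Sigma_0$ corresponding to the Einstein-Rosen
bridge. A local isometry between complete, simply connected, analytic Riemannian
manifolds extends to a global one \cite{KN}. Hence the instanton is the universal
cover of $\hat X$.

The preimage of $\Sigma$ in the instanton is an embedded, complete, totally
geodesic hypersurface. One of its components contains a piece of the bridge, and
so coincides with the bridge. This component covers $\Sigma_0$ bijectively,
because $\Sigma_0$ is simply connected. Every deck transformation preserves the
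horizon sphere, which is the set where the curvature is largest. This sphere lies
in the bridge, so the transformation maps the bridge to itself. By the bijectivity
just noted it fixes the bridge pointwise, and since deck transformations act
freely it is the identity.

Thus $\hat X$ is the instanton itself. The exchange of the two copies of $X$ is a
non-trivial isometry fixing the bridge, so it is the reflection $\tau\to-\tau$,
and $X$ is the half-instanton.

\begin{thebibliography}{99}
\bibitem{BFZ} A.O.~Barvinsky, V.P.~Frolov and A.I.~Zelnikov, Phys. Rev. D
{\bf 51}, 1741 (1995).
\bibitem{GH} G.W.~Gibbons and S.W.~Hawking, Phys. Rev. D {\bf 15}, 2752 (1977).
\bibitem{HH83} J.B.~Hartle and S.W.~Hawking, Phys. Rev. D {\bf 28}, 2960 (1983).
\bibitem{HH76} J.B.~Hartle and S.W.~Hawking, Phys. Rev. D {\bf 13}, 2188 (1976).
\bibitem{Jacobson} T.~Jacobson, Phys. Rev. D {\bf 50}, R6031 (1994).
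\bibitem{Sanders} K.~Sanders, Lett. Math. Phys. {\bf 105}, 575 (2015).
\bibitem{Gerard} C.~G\'erard, Rev. Math. Phys. {\bf 33}, 2150028 (2021).
\bibitem{Carlip} S.~Carlip, Class. Quantum Grav. {\bf 10}, 1057 (1993),
gr-qc/9301006.
\bibitem{GibbonsHartle} G.W.~Gibbons and J.B.~Hartle, Phys. Rev. D {\bf 42}, 2458
(1990).
\bibitem{Lapedes} A.S.~Lapedes, Phys. Rev. D {\bf 22}, 1837 (1980).
\bibitem{ChenTeo} Y.~Chen and E.~Teo, Phys. Lett. B {\bf 703}, 359 (2011).
\bibitem{LiSun} M.~Li and S.~Sun, {\em Gravitational instantons and harmonic
maps}, arXiv:2507.15284.
\bibitem{AADNS} S.~Aksteiner, L.~Andersson, M.~Dahl, G.~Nilsson and W.~Simon,
{\em Gravitational instantons with $S^1$ symmetry}, arXiv:2306.14567.
\bibitem{Li} M.~Li, {\em Classification results for conformally K\"ahler
gravitational instantons}, arXiv:2310.13197.
\bibitem{GPY} D.J.~Gross, M.J.~Perry and L.G.~Yaffe, Phys. Rev. D {\bf 25}, 330
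(1982).
\bibitem{Coleman} S.~Coleman, Nucl. Phys. B {\bf 298}, 178 (1988).
\bibitem{BO} O.~Biquard and T.~Ozuch, {\em Instability of conformally K\"ahler,
Einstein metrics}, arXiv:2310.10109.
\bibitem{Ozuch} T.~Ozuch, {\em Stability of gravitational instantons with a
bounded Killing vector field}, arXiv:2608.31008.
\bibitem{CC} C.G.~Callan and S.~Coleman, Phys. Rev. D {\bf 16}, 1762 (1977).
\bibitem{KT} A.N.~Kuznetsov and P.G.~Tinyakov, Phys. Lett. B {\bf 406}, 76 (1997),
hep-ph/9704242.
\bibitem{Reall} H.S.~Reall, Phys. Rev. D {\bf 64}, 044005 (2001).
\bibitem{CDX} G.~Chen, J.~Dai and Y.~Xiao, {\em A no-go theorem for nonspherical
bounces with a single negative mode}, arXiv:2610.16688.
\bibitem{Lee} J.M.~Lee, Mem. Amer. Math. Soc. {\bf 183}, no.~864 (2006).
\bibitem{York} J.W.~York, Phys. Rev. Lett. {\bf 28}, 1082 (1972).
\bibitem{GHP} G.W.~Gibbons, S.W.~Hawking and M.J.~Perry, Nucl. Phys. B {\bf 138},
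141 (1978).
\bibitem{FM} A.E.~Fischer and J.E.~Marsden, Duke Math. J. {\bf 42}, 519 (1975).
\bibitem{Bartnik} R.~Bartnik, Comm. Pure Appl. Math. {\bf 39}, 661 (1986).
\bibitem{SY} R.~Schoen and S.-T.~Yau, Commun. Math. Phys. {\bf 65}, 45 (1979);
R.~Schoen, in Lecture Notes in Mathematics {\bf 1365} (Springer, 1989), p.~120.
\bibitem{MT} P.~Miao and L.-F.~Tam, Proc. Amer. Math. Soc. {\bf 144}, 753 (2016).
\bibitem{BM} G.L.~Bunting and A.K.M.~Masood-ul-Alam, Gen. Rel. Grav. {\bf 19}, 147
(1987).
\bibitem{GIS} S.~Hwang, Geom. Dedicata {\bf 71}, 5 (1998); G.W.~Gibbons, D.~Ida
and T.~Shiromizu, Prog. Theor. Phys. Suppl. {\bf 148}, 284 (2002).
\bibitem{FG} C.~Fefferman and C.R.~Graham, {\em The Ambient Metric} (Princeton
University Press, 2012).
\bibitem{DK} D.M.~DeTurck and J.L.~Kazdan, Ann. Sci. \'Ecole Norm. Sup. {\bf 14},
249 (1981).
\bibitem{KN} S.~Kobayashi and K.~Nomizu, {\em Foundations of Differential
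Geometry}, Vol.~I (Interscience, 1963), Chapter VI, Section 6.
\end{thebibliography}
\end{document}
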